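# A short proof of the polynomial adaptivity lower bound for submodular maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liu and Vondrák proved that, for $r<n^c$, no $r$-round algorithm for maximizing a monotone submodular function under a cardinality constraint has approximation ratio better than $1-1/e-\Omega(\min\{1/r,\log^2 n/r^3\})$. Their proof uses two constructions, one for each range of $r$, and composes each with a third hard instance. We give a short, self-contained proof of the full theorem from one explicit function. Its main part is an exponential times a sum of squares, and its submodularity comes down to the inequality $(D-2)^2\ge 0$.

## 1. Introduction

A function $f:2^{[n]}\to\mathbb R_{\ge0}$ is *monotone submodular* if its marginal values $f(S\cup\{a\})-f(S)$, for $a\notin S$, are nonnegative and do not increase as $S$ grows. The problem is to approximate $\mathrm{OPT}=\max_{|S|\le k}f(S)$ using value queries.

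An *$r$-round algorithm* submits $r$ batches of queries and then outputs a set of size at most $k$. Each batch may depend on the algorithm's random bits and on the answers to earlier batches. Queried sets may have any size, and computation is unrestricted.

### Previous results

The greedy algorithm achieves the ratio $1-1/e$ [10], which is optimal for polynomially many queries [9]. Balkanski and Singer [2] introduced the study of rounds for this problem. They showed that a $1/\log n$-approximation needs $\Omega(\log n/\log\log n)$ rounds. The ratio $1-1/e-\eta$ can be achieved in $O(\eta^{-2}\log n)$ rounds [1, 3, 4, 5].

For ratios approaching $1-1/e$, the best lower bound I know is the main theorem of Li, Liu and Vondrák [8].

> **Theorem (Li–Liu–Vondrák).** There is a constant $c>0$ such that, for $1\le r<n^c$, no $r$-round algorithm making polynomially many queries has approximation ratio better than
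> $$1-\frac1e-\Omega\Big(\min\Big\{\frac1r,\ \frac{\log^2n}{r^3}\Big\}\Big).$$
> Moreover, a single distribution of instances works for all $r<\frac13\log_2 n$.

I know of no proof other than theirs. We prove the theorem in the following explicit form.

**Theorem 1.** *Let $n$ be sufficiently large, let $m$ be an integer with $2\le m\le n^{1/24}+1$, and put*
$$k=\lfloor\sqrt n/2\rfloor,\qquad \delta=1-n^{-1/(4m)}.$$
*There is a random monotone submodular function $f:2^{[n]}\to[0,1]$ with the following property. Take any $r<m$ and any randomized $r$-round algorithm making at most $\exp(n^{1/9})$ queries. With probability $1-\exp(-\Omega(n^{1/8}))$, we have $\mathrm{OPT}=1$ and the output $S$ satisfies*
$$f(S)\le 1-\frac1e-\frac{\delta^2}{70(r+1)}.$$

Since $1-e^{-u}\ge\frac12\min\{1,u\}$ for $u\ge0$, we have
$$\delta\ge\tfrac18\min\{1,(\ln n)/m\}.\tag{1}$$
Taking $m=r+1$ therefore gives the Li–Liu–Vondrák bound with $c=1/24$. Taking $m=\lceil\log_2n\rceil$ gives one distribution with loss $\Omega(1/r)$ for all $1\le r<\log_2 n$. The failure probability is negligible compared with the loss, so the bounds also hold for the expected ratio.

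### What is new

The contribution is a simpler proof of the same asymptotic bound.

1. **The penalty is a quadratic factor outside the exponential.** In [8], one construction multiplies three-case functions of adjacent layers. The other puts a three-case penalty in the exponent, where it must switch from quadratic to linear to keep the function monotone. We multiply the exponential by one plus a sum of squares. No switch is needed, the submodularity condition is linear in the penalty, and it is checked by completing a square.
2. **One function covers every $r$.** The two regimes of the theorem are the two sides of the minimum in (1).
3. **There is no separate many-block instance for $1-1/e$.** The optimum lies in the tail of the same geometric distribution that produces the layers. A small linear term makes every large query return $1$.
4. **Elements are placed independently.** Indistinguishability then follows from Hoeffding's inequality and one union bound over a simulated run. No negative-correlation argument is needed.

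Several ideas are borrowed. Layers revealed one per round are due to [2]. Hiding a partition by making the function ignore small imbalances goes back to [9, 6]. From [8] we take geometrically shrinking layers, penalties on differences of adjacent layers, the telescoping and Cauchy–Schwarz step, and the tangent-line function $\gamma$ below. Comparing the real run with a simulated one is a standard technique for query lower bounds.

The proof uses only two outside facts.

- **Hoeffding's inequality** [7]. A sum of at most $N$ independent variables with values in $[-1,1]$ exceeds its mean by $u>0$ or more with probability at most $e^{-u^2/(2N)}$.
- **Chernoff's bound.** A binomial variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$.

## 2. The function

Write $u_+=\max\{u,0\}$. Put $\varepsilon=n^{-1/8}$ and $\rho=1-\delta$, so that $\rho^m=\varepsilon^2$. Since $m^3\le 8/\varepsilon$, inequality (1) gives, uniformly in $m$,
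$$\varepsilon=o(\delta^2/m).\tag{2}$$

Partition $[n]$ into layers $X_1,\dots,X_{2m}$ and a set $O$ as follows. Each element independently joins $X_i$ with probability $\delta\rho^{i-1}$, and joins $O$ with the remaining probability $\rho^{2m}=n^{-1/2}$.

For $S\subseteq[n]$ and $1\le i\le 2m$, let
$$x_i=\frac{|S\cap X_i|}{k},\qquad y=\frac{|S\cap O|}{k},\qquad d_i=(x_i-\rho x_{i-1}-\varepsilon)_+,$$
where $x_0=0$. Write $|x|=\sum_i x_i$, so that $|x|+y=|S|/k$. Let
$$Q(x)=1+\frac16\sum_{i=1}^m d_i^2,\qquad 
\gamma(y)=\begin{cases}e^{-y},&y\le\varepsilon,\\ e^{-\varepsilon}(1+\varepsilon-y)_+,&y\ge\varepsilon.\end{cases}$$
The function $\gamma$ follows $e^{-y}$ up to $\varepsilon$ and then follows the tangent line down to zero. It is therefore nonnegative, nonincreasing and convex. Define
$$\boxed{\ G(S)=e^{-|x|}\,Q(x)\,\gamma(y),\qquad f(S)=\min\{1,\ 1-G(S)+2\varepsilon|S|/k\}.\ }$$

Informally, a $k$-set inside $O$ is worth $1$. A $k$-set that nearly misses $O$ is worth about $1-Q/e$, and its $d_i$ cannot all vanish. The algorithm learns only one more layer per round, so it never finds $O$.

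**Lemma 2.** *The function $f$ is monotone submodular, with $f(\emptyset)=0$. If $|S|>k/(2\varepsilon)$, then $f(S)=1$. If $|O|\ge k$, then $\mathrm{OPT}=1$.*

*Proof.* Regard $Q$ and $H=e^{-|x|}Q$ as functions on $\mathbb R_{\ge0}^{2m}$. They are continuously differentiable, and
$$\partial_iQ=\tfrac13\big(d_i\,\mathbf 1[i\le m]-\rho\,d_{i+1}\,\mathbf 1[i<m]\big).$$
This expression is piecewise linear; we read second derivatives as right derivatives. It can decrease in $x_j$ only if $j=i\pm1$, and then at rate at most $\rho/3$. So, with $D=\max_{i\le m}d_i$,
$$Q\ge1+\frac{D^2}6,\qquad \partial_iQ\le\frac D3,\qquad \partial_j\partial_iQ\ge-\frac13.$$
Hence, for all $i$ and $j$, including $i=j$,
$$\begin{aligned}
-e^{|x|}\,\partial_iH&=Q-\partial_iQ\ \ge\ 1+\frac{D^2}{6}-\frac D3\ >\ 0,\\
e^{|x|}\,\partial_j\partial_iH&=Q-\partial_iQ-\partial_jQ+\partial_j\partial_iQ\ \ge\ \frac{(D-2)^2}{6}\ \ge\ 0.
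\end{aligned}$$
Thus $H$ and each $-\partial_iH$ are nonnegative and nonincreasing in every coordinate.

Adding to $S$ an element of $X_i$ or of $O$ lowers $G$ by, respectively,
$$\gamma(y)\int_0^{1/k}-\partial_iH(x+u\mathbf e_i)\,du\qquad\text{or}\qquad H(x)\big(\gamma(y)-\gamma(y+1/k)\big),$$
where $\mathbf e_i$ is the $i$th unit vector. Each expression is a product of two nonnegative factors that do not increase as $S$ grows. So $1-G$ is monotone submodular, and it vanishes at $\emptyset$.

The same is true of $g=1-G+2\varepsilon|S|/k$. It is also true of $f=\min\{1,g\}$, whose marginal values are $\min\{g(S\cup\{a\})-g(S),\,(1-g(S))_+\}$.

The second claim follows from $1-G\ge0$. For the third, a $k$-subset of $O$ has $G=\gamma(1)\le\varepsilon$, and hence $f=1$. ∎

## 3. Typical sets

Call $S$ *small* if $|S|\le k/(2\varepsilon)$. Call it *$t$-typical* if $y\le\varepsilon$ and $d_i=0$ for all $t<i\le2m$. For $1\le t\le m$, a $t$-typical set satisfies $G(S)=G_t(S)$, where
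$$G_t(S)=e^{-|S|/k}\Big(1+\frac16\sum_{i=1}^t d_i^2\Big).\tag{3}$$
The function $G_t$ depends on the partition only through $X_1,\dots,X_t$.

**Lemma 3.** *If $1\le t\le m$ and $S$ is a $t$-typical set of size $k$, then $f(S)\le1-1/e-\delta^2/(70t)$.*

*Proof.* We have $|x|=1-y\ge1-\varepsilon$. Using (2) in the last step,
$$\sum_{i=1}^t d_i=\sum_{i=1}^{2m}d_i\ \ge\ \sum_{i=1}^{2m}(x_i-\rho x_{i-1}-\varepsilon)\ \ge\ \delta|x|-2m\varepsilon\ \ge\ \frac\delta2.$$
By Cauchy–Schwarz, $\sum_{i\le t}d_i^2\ge\delta^2/(4t)$. So (3) gives
$$f(S)\le1-\frac1e-\frac{\delta^2}{24e\,t}+2\varepsilon.$$
The claim follows from $24e<66$ and (2). ∎

**Lemma 4.** *Let $1\le t\le m+1$, and let $S$ be a set determined by $X_1,\dots,X_{t-1}$. The probability that $S$ is small but not $t$-typical is at most $2m\,e^{-\varepsilon^3k/4}=\exp(-\Omega(n^{1/8}))$.*

*Proof.* Condition on $X_1,\dots,X_{t-1}$. This fixes $S$, which we may assume is small. Let $U=S\setminus(X_1\cup\dots\cup X_{t-1})$.

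The elements of $U$ are still placed independently. Each joins $X_i$, for $i\ge t$, with probability $\delta\rho^{i-t}$, and joins $O$ with probability $\rho^{2m-t+1}\le\varepsilon^2$. Therefore, for $i>t$, the sum
$$k(x_i-\rho x_{i-1})=\sum_{a\in U}\big(\mathbf 1[a\in X_i]-\rho\,\mathbf 1[a\in X_{i-1}]\big)$$
has mean $0$. The sum $ky=\sum_{a\in U}\mathbf 1[a\in O]$ has mean at most $\varepsilon^2|S|\le\varepsilon k/2$.

If $S$ is not $t$-typical, one of these at most $2m$ sums exceeds $\varepsilon k$, and so exceeds its mean by at least $\varepsilon k/2$. Apply Hoeffding's inequality with $u=\varepsilon k/2$ and $N=k/(2\varepsilon)$. ∎

## 4. Proof of Theorem 1

By averaging over the random bits, it suffices to treat a deterministic algorithm. We may assume that it obeys its limits on rounds, queries and output size whatever answers it receives. By monotonicity, we may pad its output to size exactly $k$. Regard the output as a query in round $r+1\le m$.

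Run the algorithm against a simulated oracle. In round $t$, this oracle answers a small query $S$ with
$$\min\{1,\ 1-G_t(S)+2\varepsilon|S|/k\},$$
and answers every other query with $1$.

In the simulated run, the answers before round $t$ depend only on $X_1,\dots,X_{t-1}$. Hence so do the queries of round $t$. Apply Lemma 4 to the $j$th query of round $t$, if there is one, for each of the at most $m\exp(n^{1/9})$ pairs $(t,j)$. By a union bound, with probability $1-\exp(-\Omega(n^{1/8}))$, every small query in every round $t$ is $t$-typical.

On this event, every simulated answer equals the true value of $f$. This follows from (3) for small queries and from Lemma 2 for the others. So the simulated run is also the real run. Its output is an $(r+1)$-typical set of size $k$, and Lemma 3 bounds its value by
$$1-\frac1e-\frac{\delta^2}{70(r+1)}.$$

Finally, $|O|$ is binomial with mean $\sqrt n\ge2k$. Except with probability $e^{-\sqrt n/8}$, we have $|O|\ge k$, and then $\mathrm{OPT}=1$ by Lemma 2. ∎

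**Remark (any number of rounds).** Li, Liu and Vondrák also note that on their instance no number of rounds helps to beat $1-1/e+o(1)$. Ours has this property too, which is why the sum in $Q$ stops at $m$.

To see it, discard empty rounds and let the simulated oracle use $G_m$ in all rounds after the $m$th. The queries of these rounds, and the output, are determined by $X_1,\dots,X_m$. By Lemma 4 with $t=m+1$ and a union bound, all the small ones have $y\le\varepsilon$ with probability $1-\exp(-\Omega(n^{1/8}))$. On such sets $G=G_m$, so the simulated and real runs again agree. The output has $G\ge1/e$, so its value is at most $1-1/e+2n^{-1/8}$.
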